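\documentclass{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[T1]{fontenc}
\usepackage{tikz-cd}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bK}{\mathbb{K}}
\newcommand{\bO}{\mathbb{O}}
\newcommand{\bk}{\Bbbk}
\newcommand{\bbX}{\mathbb{X}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\scO}{\mathscr{O}}
\newcommand{\scE}{\mathscr{E}}
\newcommand{\scF}{\mathscr{F}}
\newcommand{\scG}{\mathscr{G}}
\newcommand{\scR}{\mathscr{R}}
\newcommand{\scX}{\mathscr{X}}
\newcommand{\sC}{\mathsf{C}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\rmB}{\mathrm{B}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\IC}{\mathrm{IC}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PU}{\mathrm{PU}}
\newcommand{\Cl}{\mathrm{Cl}}
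\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Rep}{\mathsf{Rep}}
\newcommand{\Sat}{\mathsf{Sat}}
\newcommand{\Bimod}{\mathsf{Bimod}}
\newcommand{\pH}{{}^{\mathrm{p}}\mathscr{H}}
\newcommand{\pD}{{}^{\mathrm{p}}D}
\newcommand{\simto}{\xrightarrow{\sim}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Spec}{Spec}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\title[Clifford algebras and the ramified Satake equivalence]{Clifford algebras and the modular ramified geometric Satake equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Satake category, with integral or modular coefficients, of every special parahoric group scheme over a field of Laurent series. It consists of the bimodules over an explicit product of even Clifford algebras, equivariant for the inertia invariants of the dual group. Outside one family of cases this is just the category of representations of that group, as stated by Achar--Louren\c{c}o--Richarz--Riche, and we give a new proof of this. In the remaining cases, which involve the prime $2$ and odd unitary groups, their statement fails: convolution admits no braiding.
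\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Ramified geometric Satake equivalence}

The theorem of Mirkovi\'c--Vilonen~\cite{mv} describes perverse sheaves on the affine Grassmannian of a split reductive group by means of the dual group. Its ramified version starts from a connected reductive group $G$ over $F=\F(\!(t)\!)$, with $\F$ algebraically closed, and from the parahoric group scheme $\cG_x$ attached to a special vertex $x$.

Let $\ell$ be a prime invertible in $\F$. Let $\bK$ be a finite extension of $\Q_\ell$, with ring of integers $\bO$ and residue field $\bk$, and let $\Lambda\in\{\bK,\bO,\bk\}$. We write $\Sat_x(\Lambda)$ for the category of $\mathrm{L}^+\cG_x$-equivariant perverse $\Lambda$-sheaves on the affine Grassmannian of $\cG_x$. It is monoidal under convolution. The absolute Galois group $I$ of $F$ acts on the pinned dual group $G^\vee_\Lambda$, and we put $H_\Lambda=(G^\vee_\Lambda)^I$.

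For coefficients of characteristic $0$, Zhu~\cite{zhu} (for tame groups) and Richarz~\cite{richarz} proved that there is a monoidal equivalence
\begin{equation}\label{eq:old}
\Sat_x(\Lambda)\cong\Rep(H_\Lambda).
\end{equation}
The main theorem of Achar--Louren\c{c}o--Richarz--Riche~\cite[Theorem~9.3]{alrr} asserts~\eqref{eq:old} for all $x$ and all $\Lambda$. Van den Hove~\cite[Theorem~1.1]{vdh} states a motivic version, in equal and in mixed characteristic. In all these statements the answer is independent of $x$.

We show that the answer does depend on $x$, and we compute it in every case. Table~\ref{tab} gives a summary; the set $J(x)$ is defined in \S\ref{ss:statement}.

\begin{table}
\footnotesize
\begin{tabular}{llll}
\textit{Group} & \textit{Coefficients} & \textit{Satake category} & \textit{Reference}\\ \hline
split & any & $\Rep(G^\vee_\Lambda)$ & \cite{mv}\\
any & $\bK$ & $\Rep(H_\bK)$ & \cite{zhu,richarz}\\
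any & $\bO,\bk$; $\ell\ne2$ or $J(x)=\varnothing$ & $\Rep(H_\Lambda)$ & \cite{alrr,vdh}; reproved here\\
any & $\bO,\bk$; $\ell=2$ and $J(x)\ne\varnothing$ & Clifford bimodules & this paper
\end{tabular}
\medskip
\caption{Satake categories of special parahoric group schemes}\label{tab}
\end{table}

\subsection{The two special vertices of an odd unitary group}

The dependence on $x$ is already visible for a ramified group $\PU_3$, which has two classes of special vertices. In both affine Grassmannians the smallest nontrivial Schubert variety is obtained from a ruled surface by contracting a section. That section has self-intersection $-1$ in one case, which gives $\mathbb{P}^2$. It has self-intersection $-4$ in the other, which gives the cone over a rational normal quartic. (On these varieties see~\cite{pr3,richarz-schubert,hr}.)

With coefficients of characteristic $2$, the total intersection cohomology has dimension $3$ for the first surface and $2$ for the second. By~\eqref{eq:old}, both numbers should be the dimension of the same simple $H_\bk$-module. So~\eqref{eq:old} cannot hold at both vertices; the details are in Remark~\ref{rmk:counter}.

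\subsection{Statement}\label{ss:statement}

Let $\cN$ be the set of non-reduced irreducible components of the relative root system of $G$. An element $j\in\cN$ corresponds to a factor $\Res_{E/F}\PU_{2n_j+1}$ of the adjoint group $G_\ad$. On this factor the reductive quotient of $\cG_x$ is either of symplectic or of orthogonal type (see \S\ref{ss:vertices}). Let $J(x)\subset\cN$ be the set of factors where it is orthogonal. In odd residue characteristic these are the factors where $x$ is absolutely special.

Each $j\in\cN$ gives a representation $V_j$ of $H_\Lambda$ of rank $2n_j+1$, with an invariant unimodular symmetric bilinear form $b_j$. Let $\Cl_0(V_j)$ be the even part of the Clifford algebra with relations $v^2=b_j(v,v)$. For $J\subset\cN$ we set
\[
\sC_J=\bigotimes_{j\in J}\Cl_0(V_j).
\]
This is an algebra in $\Rep(H_\Lambda)$. We write $\Bimod(\sC_J,\sC_{J'})$ for the category of $(\sC_J,\sC_{J'})$-bimodules in $\Rep(H_\Lambda)$.

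\begin{thm}\label{thm:main}
Let $x$ be a special vertex, let $J=J(x)$, and let $\Lambda\in\{\bK,\bO,\bk\}$.
\begin{enumerate}
\item There is an equivalence of monoidal categories
\[
\Sat_x(\Lambda)\cong\bigl(\Bimod(\sC_J,\sC_J),\otimes_{\sC_J}\bigr).
\]
\item If $J=\varnothing$ or $2\in\Lambda^\times$, there is an equivalence of monoidal categories $\Sat_x(\Lambda)\cong\Rep(H_\Lambda)$. Under it, total cohomology is the forgetful functor and nearby cycles are restriction from $G^\vee_\Lambda$.
\item If $J\neq\varnothing$ and $2\notin\Lambda^\times$, then $\Sat_x(\Lambda)$ admits no braiding. In particular it is not monoidally equivalent to the category of representations of any group scheme.
\end{enumerate}
\end{thm}

Thus the hypothesis in (2) is necessary and sufficient for~\eqref{eq:old}. The same restriction is needed in~\cite[Theorem~1.1]{vdh}, which contains~\eqref{eq:old} for $\Lambda=\F_2$ and $\F=\overline{\F}_p$.

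We prove more than (1). Theorem~\ref{thm:bimod} also describes the perverse sheaves on double quotients by two \emph{different} special parahorics, together with their convolution. For instance, take $G=\PU_{2n+1}$ and $\mathrm{char}(\bk)=2$. The symplectic vertex gives representations of the non-reduced group scheme $H_\bk$. A pair of vertices of different types gives $\Rep(\mathrm{Sp}_{2n})$. The orthogonal vertex gives coherent sheaves on $\mathrm{Sp}_{2n}\backslash H_\bk/\mathrm{Sp}_{2n}$ (Proposition~\ref{prop:coh}).

\begin{rmk}
In case (3) we do not describe the nearby cycles functor. We also work only in equal characteristic. For tamely ramified groups, Bartling--\c{C}ilo\u{g}lu~\cite{bc} compare the equal characteristic and Witt vector Hecke categories monoidally, which gives a way to transport Theorem~\ref{thm:main} to $p$-adic fields. We make no claim on wildly ramified $p$-adic groups.
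\end{rmk}

\subsection{Comments on the proof}\label{ss:comments}

The proof in~\cite{alrr} has a gap in the construction of a monoidal structure on total cohomology. In~\cite[Corollary~4.16 and Lemma~5.2]{alrr}, the direct image of a twisted product of $\scF$ and $\scG$ under the first projection is identified with $\scF\otimes R\Gamma(\scG)$, by base change in the squares~\cite[(2.17)]{alrr}. These squares are cartesian only if their lower arrows are defined using the map which classifies the torsor $\mathrm{L}G\to\Gr$, rather than the constant map. The second tensor factor is therefore a complex with constant cohomology sheaves, which need not be a constant complex. This step is used for every $x$, so we cannot quote the main theorem of~\cite{alrr} in any case. We do use the parts of that paper which are independent of this step; they are listed in \S\ref{ss:inputs}.

For Theorem~\ref{thm:main}(2) we keep the plan of~\cite{mv,fs,alrr}: compare $\bK$, $\bO$ and $\bk$, and reduce to rank one. However we carry it out with coalgebras only, and obtain monoidality at the very end from the case of $\bK$. In rank one we use the relation between parity sheaves and tilting objects due to Juteau--Mautner--Williamson~\cite{jmw,jmw2}.

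For (1) we pass from $x$ to a neighbouring vertex of symplectic type, by convolution with the constant sheaf on a closed orbit. This is a Morita equivalence of the kind familiar for tensor categories~\cite{ostrik}; in rank one it is modelled on the two-coloured Temperley--Lieb category of~\cite{elias}. The resulting algebra is then identified by means of a diagonal subgroup $\mu_2^{2n}$ of the orthogonal group. The proof of (3) uses an idea from Schauenburg's computation of the center of a bimodule category~\cite{schauenburg}.

\subsection{Contents}

Section~\ref{sec:prelim} fixes notation and lists the results that we quote. Section~\ref{sec:conv} studies convolution between different special vertices, and contains the counterexample. Parts (2), (1) and (3) of Theorem~\ref{thm:main} are proved in Sections~\ref{sec:tann}, \ref{sec:bimod} and~\ref{sec:exc} respectively.

\section{Special vertices and the dual group}\label{sec:prelim}

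\subsection{Special vertices}\label{ss:vertices}

The group $G$ is quasi-split. Fix a maximal split torus $A$, with centralizer $T$, and a Borel subgroup containing $T$. Let $\Phi$ be the relative root system, let $\mathscr{A}$ be the apartment of $A$ in the building of $G_\ad$, and let $W$ be the Iwahori--Weyl group. By a \emph{special vertex} we mean a special point of $\mathscr{A}$; up to conjugacy these give all special parahorics. For such a point $x$ we put $P_x=\mathrm{L}^+\cG_x$ and $\Gr_x=\mathrm{L}G/P_x$. The reductive quotient of the special fiber of $\cG_x$ has a root system $\Phi_x\subset\Phi$ and a Weyl group $W_x\subset W$.

Let $\Sigma$ be the \'echelonnage root system. For any special $x$, the walls of $\mathscr{A}$ are the hyperplanes $\alpha(\,\cdot-x)=m$ with $\alpha\in\Sigma$ and $m\in\Z$. Proportionality gives a bijection between $\Sigma$ and $\Phi_x$. For special vertices $x,y$ we set
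\[
d(x,y)=\tfrac12\sum_{\alpha\in\Sigma}|\alpha(y-x)|\in\Z .
\]
We call $x$ and $y$ \emph{adjacent} if they lie in the closure of one alcove. In that case $|\alpha(y-x)|\le1$ for all $\alpha\in\Sigma$.

Let $j\in\cN$ and $n=n_j$. We recall the following from~\cite[\S\S1.15, 4.2]{tits} and~\cite{haines}. The corresponding component of $\Phi$ has type $BC_n$. The corresponding factor of $\bbX_*(T_\ad)_I$ is $\Z^n$, with coordinates $a_i$ in which the roots of $\Sigma$ are $\pm a_i\pm a_k$ and $\pm2a_i$. In this factor an alcove has two special vertices, which differ by a vector $(\pm\frac12,\dots,\pm\frac12)$. At one of them $\Phi_x$ contains the divisible roots and not their halves; we call this vertex \emph{symplectic}. At the other one $\Phi_x$ contains the multipliable roots and not their doubles; we call it \emph{orthogonal}. This defines $J(x)$.

\subsection{The dual group and its Clifford algebras}\label{ss:clifford}

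Write $\widetilde H=((G_\ad)^\vee)^I$, which maps to $H$. Over $\overline\bK$ it is connected and semisimple. For a simple root $\gamma\in\Phi$ let $M_\gamma\subset G$ be the associated Levi subgroup, and put $H_\gamma=((M_{\gamma,\ad})^\vee)^I$, which also maps to $H$. We need three facts from~\cite[Theorem~5.1, Corollary~6.6, Proposition~6.8]{fix}.
\begin{itemize}
\item[(G1)] $H_\bO$ is flat over $\bO$, and $H_\Lambda=\Lambda\otimes_\bO H_\bO$.
\item[(G2)] $H$ is the product of the central subgroup $Z(G^\vee)^I$ and the image of $\widetilde H$.
\item[(G3)] Over a field, $H$ is generated as a group scheme by $(T^\vee)^I$ and the images of the groups $H_\gamma$.
\end{itemize}

Let $j\in\cN$ and $n=n_j$. Let $V=V_j=\Lambda^{2n+1}$, with the symmetric form $b$ whose matrix is antidiagonal with alternating entries $\pm1$. We write $\SO(V)$ for the scheme-theoretic stabilizer of $b$ in $\SL(V)$. It is the fixed point scheme of the pinned involution $\sigma$ of $\SL(V)$, and it is the factor of $\widetilde H$ attached to $j$. (For $\ell=2$ and $\Lambda=\bO$ it is not smooth; it is one of the quasi-reductive group schemes of Prasad--Yu~\cite{py}.)

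The map $\SO(V)\to\PGL(V)^\sigma$ is an isomorphism. Indeed, its inverse sends the class of a similitude $g$ with multiplier $\lambda$ to $\lambda^n\det(g)^{-1}g$. We thus have homomorphisms
\[
\SO(V_j)\to H\to\SO(V_j)
\]
whose composition is the identity. The second one defines the action of $H$ on $V_j$ and on $\Cl_0(V_j)$. The weights of $V_j$ are $0$ and $\pm\varepsilon_i$, where $(\varepsilon_i)$ is the standard basis of $\Z^n$.

Over $\Z$, the orthogonal sum of $\langle\epsilon\rangle$ and a hyperbolic plane is isomorphic to $\langle\epsilon,\epsilon,-\epsilon\rangle$ for $\epsilon=\pm1$. Hence $V$ has an orthogonal basis $e_1,\dots,e_{2n+1}$ with $b(e_i,e_i)=\pm1$. Let $D_j\cong\mu_2^{2n}$ be the subgroup of $\SO(V)$ which is diagonal in this basis. The algebra $\Cl_0(V)$ has a basis of monomials $e_S$, indexed by the subsets $S\subset\{1,\dots,2n+1\}$ of even size.

\begin{lem}\label{lem:clifford}
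\begin{enumerate}
\item We have $e_Se_{S'}=\pm e_{S\triangle S'}$. The $e_S$ are eigenvectors for $D_j$, and each character of $D_j$ occurs for exactly one $S$.
\item If $\ell=2$ and $\Lambda=\bk$, then $\Cl_0(V)$ is commutative and $V$ is a simple $\SO(V)$-module.
\end{enumerate}
\end{lem}

\begin{proof}
The $e_i$ anticommute and have square $\pm1$. The characters of $D_j$ are the subsets of $\{1,\dots,2n+1\}$ up to complement. This gives (1) and the first claim in (2). The lines $\bk e_i$ afford distinct characters of $D_j$. In characteristic $2$ the permutation matrices lie in $\SO(V)$, and they permute these lines transitively. So $V$ is simple.
\end{proof}

Part (1) extends to $\sC_J$ and $D=\prod_{j\in J}D_j$, and we use the notation $e_S$ there too.

\subsection{Results that we use}\label{ss:inputs}

We fix a compatible system of $\ell$-power roots of unity, and omit Tate twists. The $P_x$-orbits $\Gr_x^\lambda$ are indexed by the dominant $\lambda\in\bbX_*(T)_I$. We write $\IC_\lambda$ for the intersection complex of $\Gr^\lambda_x$, and $\delta_x$ for the unit of $\Sat_x(\Lambda)$. The numbering of~\cite{alrr} is that of its version of March 2024.

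\begin{itemize}
\item[(S1)] \cite[\S4.2]{alrr} Derived convolution $\star$ is right t-exact, and is t-exact if $\Lambda$ is a field. The monoidal structure of $\Sat_x(\Lambda)$ is $\star^0=\pH^0\circ\star$.

\item[(S2)] \cite[\S\S4.3--4.4, 6.2--6.6]{alrr} Total cohomology $\sF$ is exact and faithful on $\Sat_x(\Lambda)$, and is the sum of weight functors indexed by $\bbX_*(T)_I$. If $\mu$ is a weight of $\scF$, then the point $t^\mu$ lies in the support of $\scF$. The functor $\sF$ identifies the abelian category $\Sat_x(\Lambda)$ with that of comodules, finitely generated over $\Lambda$, over a flat coalgebra $\rmB_x(\Lambda)$. For a closed finite union of orbits $Z$, the objects supported on $Z$ are the comodules over a finite free subcoalgebra $\rmB_Z(\Lambda)$, and $\rmB_x(\Lambda)=\bigcup_Z\rmB_Z(\Lambda)$. All of this is compatible with change of scalars. If $\Lambda$ is a field, the objects supported on $Z$ form a highest weight category. Its standard and costandard objects are obtained by applying $\pH^0$ to the $!$- and $*$-extensions of the shifted constant sheaves on orbits.

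\item[(S3)] \cite[\S\S8.4--8.8]{alrr} Nearby cycles and the equivalence of~\cite{mv} give an exact monoidal functor $\Psi_x\colon\Rep(G^\vee_\Lambda)\to\Sat_x(\Lambda)$. It commutes with change of scalars, with constant terms, and (as a plain functor) with total cohomology. It therefore comes from a morphism of coalgebras $f_x\colon\scO(G^\vee_\Lambda)\to\rmB_x(\Lambda)$. If $\Lambda$ is a field and $U$ is simple of highest weight $\lambda$, with image $\bar\lambda$ in $\bbX_*(T)_I$, then $\IC_{\bar\lambda}$ is a composition factor of $\Psi_x(U)$.

\item[(S4)] \cite[Proposition~6.7, Corollaries~8.10 and~A.4]{alrr} Let $M$ be a standard Levi subgroup. Then $x$ is special for $M$. The constant term functor gives a morphism of coalgebras from $\rmB_x(\Lambda)$ to its analogue for $M$, which is compatible with $f_x$ and with restriction to $M^\vee$. Direct image to the affine Grassmannian of the adjoint group preserves equivariant perverse sheaves.

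\item[(S5)] \cite{zhu,richarz} The map $f_x$ induces an isomorphism $\scO(H_\bK)\simto\rmB_x(\bK)$. The resulting equivalence $\Rep(H_\bK)\simto\Sat_x(\bK)$ has a monoidal structure for which its composition with restriction is the monoidal functor $\Psi_x$.
\end{itemize}

In (S5) one should take into account the correction in~\cite[Remark~2.7]{alrr}. The references use $\overline\Q_\ell$-coefficients. The monoidal structure descends to $\bK$ because it is unique: every representation of $H_\bK$ is a summand of a restricted one.

The direct image in (S4) is proper, so it commutes with total cohomology and with nearby cycles. In the split case it corresponds to restriction along $(G_\ad)^\vee\to G^\vee$. Hence it too gives a morphism of coalgebras compatible with $f_x$.

\section{Convolution between special vertices}\label{sec:conv}

\subsection{Hecke categories}\label{ss:hecke}

For special vertices $x,y$ let $D(x,y)$ be the $P_x$-equivariant constructible derived category of $\Gr_y$, with coefficients in $\Lambda$. Let $\sP(x,y)$ be its perverse heart, so that $\sP(x,x)=\Sat_x(\Lambda)$. Convolution is an associative operation $D(x,y)\times D(y,z)\to D(x,z)$.

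The $P_x$-orbits on $\Gr_y$ are indexed by $W_x\backslash W/W_y$. The orbit of $w$ has dimension $d(x,wy)$, and its stabilizers are connected (see~\cite{pr,richarz-schubert}). Since $d$ is symmetric and $W$-invariant, inversion on $\mathrm{L}G$ gives t-exact equivalences $D(x,y)\simto D(y,x)$. They reverse convolution.

Assume that $x$ and $y$ are adjacent, and let $P_{xy}\subset P_x\cap P_y$ be the parahoric of the facet containing their midpoint. The orbit of the base point of $\Gr_y$ is the partial flag variety $P_x/P_{xy}$. Let $\scX_{x,y}\in\sP(x,y)$ be its constant sheaf, shifted by $d(x,y)$. The projections
\[
P_x\backslash\Gr_z\xleftarrow{\ \pi_x\ }P_{xy}\backslash\Gr_z\xrightarrow{\ \pi_y\ }P_y\backslash\Gr_z
\]
are smooth and proper of relative dimension $d(x,y)$, and we have
\[
\scX_{x,y}\star(-)=\pi_{x*}\pi_y^*[d(x,y)].
\]
Hence this functor commutes with Verdier duality, and $\scX_{y,x}\star(-)$ is both its left and its right adjoint. By base change and the projection formula, these adjunctions commute with convolution on the right. In other words, $\scX_{y,x}$ is both a left and a right dual of $\scX_{x,y}$.

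\subsection{Exactness and parity}

When $\Lambda$ is a field, we call a complex \emph{even} if its $*$- and $!$-restrictions to each orbit $O$ have cohomology only in degrees congruent to $\dim O$ modulo $2$.

\begin{prop}\label{prop:exact}
Let $x,y$ be adjacent and let $z$ be any special vertex. The functor $\scX_{x,y}\star(-)\colon D(y,z)\to D(x,z)$ is t-exact and conservative. If $\Lambda$ is a field, it preserves even complexes. The same holds for convolution with $\scX_{x,y}$ on the right.
\end{prop}

\begin{proof}
By inversion it suffices to treat convolution on the left. Let $\scF\in D(y,z)$, $w\in W$ and $z'=wz$. The stalk of $\scX_{x,y}\star\scF$ at $w$ is $R\Gamma(P_x/P_{xy},\scF')[d(x,y)]$, where $\scF'$ is the pullback of $\scF$ under $g\mapsto g^{-1}\dot w$.

Choose a positive system $\Sigma^+$ with $\alpha(z'-x)\ge0$ for all $\alpha\in\Sigma^+$. The associated unipotent subgroup of the reductive quotient of $P_x$ is generated by images of affine root subgroups that fix both $x$ and $z'$. Its orbits on $P_x/P_{xy}$ are affine spaces $C_{y'}$, indexed by $y'\in W_xy$. On $C_{y'}$ the cohomology sheaves of $\scF'$ are constant, and are given by the stalks of $\scF$ on an orbit of dimension $d(y',z')$. We have
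\begin{equation}\label{eq:cells}
\begin{aligned}
\dim C_{y'}&=\#\{\alpha\in\Sigma^+:\alpha(y'-x)=-1\}\\
&\le\#\{\alpha\in\Sigma:\alpha(y'-x)=-1,\ \alpha(z'-x)\ge0\}\\
&=\tfrac12\bigl(d(x,y)+d(y',z')-d(x,z')\bigr).
\end{aligned}
\end{equation}
For the last equality, compute the contribution of each pair $\pm\alpha$ to the last line. It is $0$ if $\alpha(y'-x)=0$. If $\alpha(y'-x)=-1$ and $c=\alpha(z'-x)$, it is $\frac12(1+|c+1|-|c|)$, which equals $1$ for $c\ge0$ and $0$ for $c<0$.

A stalk of $\scF$ in degree $i$ contributes through $C_{y'}$ only in degree
\[
i+2\dim C_{y'}-d(x,y).
\]
If $i\le-d(y',z')$, this is at most $-d(x,z')$ by~\eqref{eq:cells}. So our functor is right t-exact. Its left adjoint $\scX_{y,x}\star(-)$ is right t-exact as well, so it is also left t-exact. If $i\equiv d(y',z')$ modulo $2$, the degree above is congruent to $d(x,z')$, because the last line of~\eqref{eq:cells} is an integer. Together with Verdier duality this proves the claim on even complexes.

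Finally let $\scF\neq0$. Choose $w$ in an orbit of maximal dimension $e=d(y,z')$ among those on which $\scF$ is nonzero. Multiplying $w$ by an element of $W_y$, we may assume that $z'-y$ and $y-x$ lie in a common closed chamber. Then $d(x,z')=d(x,y)+e$. By~\eqref{eq:cells}, we have $d(y',z')\ge e$ for all $y'$, and equality forces $C_{y'}$ to be a point. There is only one cell of dimension $0$, so it is $C_y$, and $\scF'$ vanishes on all other cells. Hence the stalk of $\scX_{x,y}\star\scF$ at $w$ is a shift of the stalk of $\scF$ at $w$, which is nonzero.
\end{proof}

The next observation is taken from~\cite{jmw2}.

\begin{lem}\label{lem:tilting}
An even object of $\Sat_x(\bk)$ is tilting.
\end{lem}

\begin{proof}
Let $\scF$ be such an object, and let $i\colon O\to\Gr_x$ be an orbit of dimension $d$. The group $\Ext^1(\pH^0(i_!\bk[d]),\scF)$ embeds in
\[
\Hom(i_!\bk[d],\scF[1])=\mathsf{H}^1_{P_x}(O,i^!\scF[-d]).
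\]
The complex $i^!\scF[-d]$ lives in even nonnegative degrees, and stabilizers are connected. So this group vanishes, and $\scF$ has a costandard filtration. By duality it also has a standard filtration.
\end{proof}

\subsection{The quasi-minuscule surface}

In this subsection $G=\Res_{E/F}\PU_3$, so that $\bbX_*(T)_I=\Z$. Let $x\neq y$ be adjacent vertices, and let $\Lambda=\bk$.

\begin{lem}\label{lem:surface}
If $x$ is symplectic or $\ell\ne2$, then $\scX_{x,y}\star\scX_{y,x}\cong\delta_x\oplus\IC_1$ and $\dim\sF(\IC_1)=3$. If $x$ is orthogonal and $\ell=2$, then $\dim\sF(\IC_1)=2$.
\end{lem}

\begin{proof}
The perverse sheaf $\scR=\scX_{x,y}\star\scX_{y,x}$ is $m_*\bk_Y[2]$. Here
\[
Y=P_x\times^{P_{xy}}(P_y/P_{xy})
\]
is a ruled surface over $P_x/P_{xy}\cong\mathbb{P}^1$, and $m\colon Y\to\Gr_x$ is the multiplication map. The fiber of $m$ over the base point is a section $C$ of the ruling, and $m$ maps $Y\smallsetminus C$ bijectively onto $\Gr^1_x$. So $\scR$ has $\IC_1$ as a composition factor once, and $\delta_x$ some number $r$ of times. The Betti numbers of $Y$ are $1,2,1$. Hence $r\le2$ and $\dim\sF(\IC_1)=4-r$.

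The spaces $\Hom(\delta_x,\scR)$ and $\Hom(\scR,\delta_x)$ have dimension $1$, and their composition pairing is the intersection number $C\cdot C$, up to sign~\cite[\S3]{jmw}. If this number vanishes in $\bk$, then $\delta_x\hookrightarrow\scR\twoheadrightarrow\delta_x$ is a complex, so $r=2$. Otherwise $\scR=\delta_x\oplus\scR'$, where $\delta_x$ is neither a subobject nor a quotient of $\scR'$. Then $\scR'=\IC_1$ and $r=1$.

The normal bundle of $C$ is associated with the character by which $P_{xy}$ acts on the tangent line of $P_y/P_{xy}$ at its base point. This character is a root $\beta\in\Phi_y$. Therefore $C\cdot C=\pm\langle\beta,\alpha^\vee\rangle$, where $\alpha\in\Phi_x$. Write $\Phi=\{\pm\gamma,\pm2\gamma\}$. If $x$ is symplectic, then $\alpha=\pm2\gamma$ and $\beta=\pm\gamma$, which gives $\pm1$. If $x$ is orthogonal, then $\alpha=\pm\gamma$ and $\beta=\pm2\gamma$, which gives $\pm4$.
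\end{proof}

\begin{rmk}\label{rmk:counter}
This already contradicts~\cite[Theorem~9.3]{alrr}. Take $G=\PU_3$, $\ell=2$ and $x$ orthogonal, and let $V$ be the standard representation of $G^\vee_\bk=\SL_3$. Its restriction to $H_\bk$ is simple by Lemma~\ref{lem:clifford}, so that theorem would make $\Psi_x(V)$ simple. But $\sF(\Psi_x(V))$ has dimension $3$, while $\Psi_x(V)$ has the composition factor $\IC_1$, for which $\dim\sF(\IC_1)=2$.
\end{rmk}

\section{The Tannakian case}\label{sec:tann}

\subsection{Statement}

Since $\rmB_x(\bO)$ is flat, (S5) shows that $f_x$ vanishes on the ideal of $H_\bO$. We obtain morphisms of coalgebras
\[
\bar f_{x,\Lambda}\colon\scO(H_\Lambda)\to\rmB_x(\Lambda),
\]
compatible with change of scalars. By (G1) and (S5), $\bar f_{x,\bO}$ is injective. Together with (S5), the following result is Theorem~\ref{thm:main}(2).

\begin{thm}\label{thm:tann}
Assume that $\ell\ne2$ or $J(x)=\varnothing$. Then $\bar f_{x,\Lambda}$ is an isomorphism. The resulting equivalence $\sS_x\colon\Rep(H_\Lambda)\simto\Sat_x(\Lambda)$ is monoidal, and its composition with restriction is the monoidal functor $\Psi_x$.
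\end{thm}

We keep this assumption until the end of the section.

\subsection{Groups of $F$-rank 1}

\begin{prop}\label{prop:rank1}
If $G$ is adjoint of $F$-rank $1$, then $\bar f_{x,\Lambda}$ is an isomorphism.
\end{prop}

\begin{proof}
It suffices to show that $f_x$ is surjective over $\bO$. The group $G$ is a Weil restriction of $\PGL_2$ or of $\PU_3$, and $G^\vee$ is a product of copies of $\SL_2$ or of $\SL_3$. Let $V$ be the standard representation of one factor. Its highest weight maps to $1\in\bbX_*(T)_I=\Z$. Put $\scE=\Psi_x(V_\bk)$.

We claim that $\scE=\IC_1$ and that $\scE\star(-)$ preserves even complexes. In the first case $\Gr^1_x\cong\mathbb{P}^1$, and in the second case Lemma~\ref{lem:surface} applies. In both cases $\dim\sF(\IC_1)=\dim V$, so $\scE=\IC_1$ by (S3). In the first case $\Gr^1_x$ is the orbit of some $w\in W$ such that $y=wx$ is adjacent to $x$. Then $\scE\star(-)$ is translation by $\dot w$ followed by $\scX_{x,y}\star(-)$. In the second case $\scE$ is a summand of $\scX_{x,y}\star\scX_{y,x}$. In both cases the claim follows from Proposition~\ref{prop:exact}.

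By Lemma~\ref{lem:tilting}, $\scE^{\star m}=\Psi_x(V_\bk^{\otimes m})$ is tilting for every $m\geq0$. It is supported on the closure of $\Gr^m_x$ and has $m$ as a weight. So the indecomposable tilting object attached to $m$ is one of its summands.

Fix $m$, and put $Z=\bigcup_{i\le m}\Gr^i_x$ and $U=\bigoplus_{i\le m}V^{\otimes i}$. The regular comodule $\rmB_Z(\bk)$ is injective, so it has a costandard filtration. It is therefore a quotient of a tilting object supported on $Z$~\cite{ringel}, and hence of a sum of copies of $\Psi_x(U_\bk)$. It follows that the matrix coefficients of $\Psi_x(U_\bk)$ span $\rmB_Z(\bk)$. By Nakayama's lemma, those of $\Psi_x(U_\bO)$ span $\rmB_Z(\bO)$. They lie in the image of $f_x$. Since $m$ was arbitrary, $f_x$ is surjective.
\end{proof}

\subsection{The general case}

We first show that $\bar f_{x,\bk}$ is injective. Its kernel $N$ is a coideal of $\scO(H_\bk)$. For a simple root $\gamma\in\Phi$, let $\rmB^\gamma_x$ be the coalgebra attached to $M_{\gamma,\ad}$ and $x$. By \S\ref{ss:inputs} there is a commutative square
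\[
\begin{tikzcd}
\scO(H_\bk)\ar[r,"\bar f_{x,\bk}"]\ar[d]&\rmB_x(\bk)\ar[d]\\
\scO(H_{\gamma,\bk})\ar[r]&\rmB^\gamma_x(\bk).
\end{tikzcd}
\]
The reductive quotient for $M_\gamma$ at $x$ has root system $\Phi_x\cap\Q\gamma$, so our assumption passes to $M_{\gamma,\ad}$. By Proposition~\ref{prop:rank1} the lower arrow is an isomorphism. Hence the functions in $N$ vanish on $H_\gamma$. The same argument for $T$, whose Satake category consists of $\bbX_*(T)_I$-graded vector spaces, shows that they vanish on $(T^\vee)^I$.

Let $\Gamma_1,\dots,\Gamma_r$ be any sequence of groups chosen among $(T^\vee)^I$ and the $H_\gamma$. Since $N$ is a coideal, it is killed by pullback along the product map $\Gamma_1\times\dots\times\Gamma_r\to H_\bk$. The functions with this property for all sequences form the ideal of the subgroup scheme generated by these groups. By (G3) this ideal is zero, so $N=0$.

We conclude as in~\cite[Lemma~VI.11.3]{fs}. Let $\pi$ be a uniformizer of $\bO$ and let $\phi\in\rmB_x(\bO)$. By (S5) we can write $\pi^r\phi=\bar f_{x,\bO}(\psi)$, and we take $r\ge0$ minimal. If $r>0$, injectivity of $\bar f_{x,\bk}$ shows that $\pi$ divides $\psi$. This contradicts minimality, since $\rmB_x(\bO)$ is flat. So $\bar f_{x,\bO}$ is bijective, and then so is $\bar f_{x,\bk}$.

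\subsection{Monoidality}

We start with $\Lambda=\bO$. Call a representation a \emph{lattice} if it is free over $\bO$. If $M$ and $N$ are lattices, the derived reductions of $\sS_x(M)$ and $\sS_x(N)$ modulo $\pi$ are perverse. By (S1), so is that of $\sS_x(M)\star\sS_x(N)$. Hence this complex is a torsion-free perverse sheaf, and it corresponds to a lattice $M\diamond N$. By (S5) we may view $M\diamond N$ as a lattice in $M_\bK\otimes N_\bK$. We claim that
\begin{equation}\label{eq:lattice}
M\diamond N=M\otimes N.
\end{equation}

If $M$ and $N$ are restricted from $G^\vee_\bO$, this holds because $\Psi_x$ is monoidal. Next, let $0\to M'\to M\to M''\to0$ be an exact sequence of lattices. Convolution is triangulated, so $(-)\diamond N$ turns this into an exact sequence of lattices. Thus $M'\diamond N$ is the intersection of $M\diamond N$ with $M'_\bK\otimes N_\bK$, and $M''\diamond N$ is the image of $M\diamond N$. So~\eqref{eq:lattice} passes from $M$ to $M'$ and $M''$. The same is true in the second variable.

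It remains to see that every lattice $M$ is a quotient of a saturated sublattice of a restricted lattice. The coaction embeds $M$ in $M\otimes\scO(H_\bO)$, where $H_\bO$ acts on the second factor only. The cokernel is torsion free, because the counit splits this embedding. Choose a finitely generated $G^\vee_\bO$-submodule $U\subset M\otimes\scO(G^\vee_\bO)$ whose image contains $M$. The preimage of $M$ in $U$ is saturated and surjects onto $M$. This proves~\eqref{eq:lattice}.

We have obtained natural isomorphisms $\sS_x(M)\star^0\sS_x(N)\cong\sS_x(M\otimes N)$ for lattices. They are compatible with the associativity and unit constraints and with $\Psi_x$, since this is true over $\bK$. Both sides are right exact in each variable, and every representation is a quotient of a lattice. So these isomorphisms extend uniquely to all representations, with the same properties. Finally, the categories for $\bk$ are the full subcategories of objects killed by $\pi$, with the induced products. This gives the case $\Lambda=\bk$ and completes the proof of Theorem~\ref{thm:tann}. \qed

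\section{Bimodules over Clifford algebras}\label{sec:bimod}

\subsection{Statement}

Fix a special vertex $o$ with $J(o)=\varnothing$, and an alcove whose closure contains it. For $J\subset\cN$, let $x_J$ be obtained from $o$ by passing to the other special vertex of this alcove in each factor $j\in J$. Then $J(x_J)=J$, and $x_J$ is adjacent to $o$. Every special vertex is of the form $x_J$ for a suitable choice of $o$ and of the alcove. So Theorem~\ref{thm:main}(1) is the case $J=J'$ of the following result.

\begin{thm}\label{thm:bimod}
Convolution $D(x_J,x_{J'})\times D(x_{J'},x_{J''})\to D(x_J,x_{J''})$ is right t-exact. There are equivalences of abelian categories
\[
\sP(x_J,x_{J'})\simto\Bimod(\sC_J,\sC_{J'})\qquad(J,J'\subset\cN)
\]
which take $\star^0=\pH^0\circ\star$ to the tensor product of bimodules, compatibly with the associativity and unit constraints.
\end{thm}

\subsection{A Morita equivalence}\label{ss:morita}

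Let $x,y,z$ be vertices of the form $x_J$. Write $\scX_x=\scX_{o,x}$ and $\scX_x^\vee=\scX_{x,o}$, and put
\[
\scR_x=\scX_x\star\scX_x^\vee\in\sP(o,o),\qquad\scE_x=\scX_x^\vee\star\scX_x\in\sP(x,x).
\]
Duality provides morphisms $\delta_o\to\scR_x$ and $\epsilon\colon\scE_x\to\delta_x$, which make $\scR_x$ an algebra. By Proposition~\ref{prop:exact} the functor
\[
\Theta\colon D(x,y)\to D(o,o),\qquad\Theta(\scF)=\scX_x\star\scF\star\scX_y^\vee,
\]
is t-exact and conservative.

We first prove right t-exactness of convolution. Let $\scF\in\sP(x,y)$ and $\scG\in\sP(y,z)$. Since $\Theta(\scF\star\scE_y\star\scG)=\Theta(\scF)\star\Theta(\scG)$, (S1) shows that $\scF\star\scE_y\star\scG$ lies in $\pD^{\le0}$. The counit $\scE_y\star\scG\to\scG$ is an epimorphism of perverse sheaves, because $\scX_y\star(-)$ is faithful on them. If $\scG'$ is its kernel, we get injections
\[
\pH^i(\scF\star\scG)\hookrightarrow\pH^{i+1}(\scF\star\scG')\qquad(i\ge1).
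\]
The fibers of the convolution map have dimension at most that of the support of $\scF$. So $\pH^i(\scF\star-)$ vanishes on all perverse sheaves once $i$ exceeds this dimension. By descending induction on $i$, it vanishes for all $i\ge1$. In particular $\star^0$ is associative, and right exact in each variable.

The functor $\Theta\colon\sP(x,y)\to\sP(o,o)$ is exact and faithful. It has the left adjoint $\scG\mapsto\scX_x^\vee\star\scG\star\scX_y$, and the associated monad is $\scR_x\star(-)\star\scR_y$. By Beck's theorem~\cite[\S VI.7]{maclane}, $\Theta$ identifies $\sP(x,y)$ with the category of $(\scR_x,\scR_y)$-bimodules in $\sP(o,o)$.

By the same theorem, the diagram $\scE_y\star\scE_y\rightrightarrows\scE_y\to\delta_y$ is a coequalizer. Apply to it the right exact functor $\Theta(\scF\star^0(-)\star^0\scG)$. This shows that $\epsilon$ induces an isomorphism
\[
\Theta(\scF)\otimes_{\scR_y}\Theta(\scG)\simto\Theta(\scF\star^0\scG).
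\]
These isomorphisms are compatible with associativity, since the two maps to be compared both contract two copies of $\scE$ by $\epsilon$. They are compatible with units because $\Theta(\delta_x)=\scR_x$.

Theorem~\ref{thm:tann} applies at $o$ for every $\ell$. So Theorem~\ref{thm:bimod} now follows from the next proposition.

\subsection{Identification of the algebra}

\begin{prop}\label{prop:algebra}
For $x=x_J$, the algebra $R=\sS_o^{-1}(\scR_x)$ in $\Rep(H_\Lambda)$ is isomorphic to $\sC_J$.
\end{prop}

\begin{proof}
By change of scalars we may assume that $\Lambda=\bO$. Put $n=\sum_{j\in J}n_j$.

\emph{Step 1: rank and weights.} The $\bO$-module $R$ is the cohomology of a fibration with base $P_o/P_{ox}$ and fiber $P_x/P_{ox}$. Each of these is a partial flag variety with $2^n$ cells. So $R$ is free of rank $4^n$.

The support of $\scR_x$ is the union of the $P_o$-orbits of elements of $W_x$. It lies in the neutral component, so $Z(G^\vee)^I$ acts trivially on $R$. By (G2), $H_{\overline\bK}$ acts through the image of the connected semisimple group $\widetilde H_{\overline\bK}$. Moreover, by (S2) each weight of $R$ maps to a vector $z-o$ with $z\in W_oW_xo$. Such a vector is a difference of two Weyl group conjugates of $x-o$. So its coordinates lie in $\{0,\pm1\}$ in the factors $j\in J$, and it is zero in all other factors.

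\emph{Step 2: the generic fiber.} Under \S\ref{ss:morita}, the simple object $\scX_x$ of $\sP(o,x)$ over $\bK$ corresponds to the right module $R_\bK$. Hence $R_\bK$ has no nontrivial $H$-stable right ideal, and $R_\bK^H=\End(\scX_x)=\bK$. The radical of $R_\bK$ is $H$-stable, so it is zero. The center is an \'etale algebra on which $H$ acts through a connected group, so it is contained in $R_\bK^H=\bK$.

Thus $R_{\overline\bK}=\End(L)$, where $L$ has dimension $2^n$ and is a representation of the simply connected cover of $\widetilde H_{\overline\bK}$. It is irreducible because $R_\bK^H=\bK$. So $L$ is an external tensor product of irreducible representations of the simple factors. By Step~1 these are trivial outside $J$. For $j\in J$ the factor $L_j$ is self-dual, so if $\nu$ is one of its weights then $2\nu$ is a weight of $R$. The coordinates of $\nu$ therefore have absolute value at most $\frac12$. So $L_j$ is trivial or is the spin representation, of dimension $2^{n_j}$. Since $\dim L=2^n$, every $L_j$ is the spin representation.

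It follows that $R_{\overline\bK}\cong\sC_{J,\overline\bK}$ as $H$-algebras. By Schur's lemma this isomorphism is unique, so it descends to $\bK$. We may now regard $R$ as an $H_\bO$-stable order in $\sC_{J,\bK}$.

\emph{Step 3: a perfect pairing.} The functor $(-)\star\scX_x^\vee\colon\sP(o,x)\to\sP(o,o)$ is the forgetful functor on right $R$-modules. Its left adjoint is $U\mapsto U\otimes R$, and its right adjoint is $U\mapsto\Hom_\bO(R,U)$. By \S\ref{ss:hecke} these two adjoints are isomorphic. Taking $U=\bO$ gives $R\cong\Hom_\bO(R,\bO)$ as equivariant right modules. The image of $1$ is an invariant linear form $\tau$ such that the pairing $(r,r')\mapsto\tau(rr')$ on $R$ is perfect.

\emph{Step 4: conclusion.} The group scheme $D$ is diagonalizable, so $R$ is the direct sum of its weight spaces for $D$. By Lemma~\ref{lem:clifford}(1),
\[
R=\bigoplus_S\bO\,c_Se_S\qquad\text{with }c_S\in\bK^\times.
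\]
Since $R$ is an order, we may take $c_\varnothing=1$. By invariance, $\tau(e_S)=0$ for $S\neq\varnothing$. So the Gram matrix of the pairing is diagonal, with entries $\pm c_S^2\tau(1)$. All of these are units. The case $S=\varnothing$ shows that $\tau(1)$ is a unit, and then every $c_S$ is a unit. Hence $R=\sC_J$.
\end{proof}

\section{The exceptional case}\label{sec:exc}

In this section $\ell=2$, $\Lambda\in\{\bO,\bk\}$ and $J\ne\varnothing$. We write $\sC=\sC_J$.

\subsection{Absence of a braiding}

\begin{proof}[Proof of Theorem~\ref{thm:main}(3)]
Suppose that $c$ is a braiding on $\Bimod(\sC,\sC)$. We first show that every bimodule $M$ is then isomorphic, as an equivariant left module, to $\sC\otimes U$ for some $U\in\Rep(H_\Lambda)$.

Let $N=\sC\otimes\sC$, with the outer actions. Then $c_{M,N}$ is a map $M\otimes\sC\to\sC\otimes M$. Define
\[
\rho\colon M\to\sC\otimes M,\qquad\rho(m)=c_{M,N}(m\otimes1).
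\]
This map is equivariant and left $\sC$-linear. Write $\rho(m)=\sum a_i\otimes m_i$. Naturality of $c$ for the multiplication $N\to\sC$ gives $\sum a_im_i=m$. Now consider the bimodule map
\[
N\to N\otimes_\sC N=\sC\otimes\sC\otimes\sC,\qquad a\otimes a'\mapsto a\otimes1\otimes a'.
\]
Naturality for this map and the hexagon axiom give
\[
\sum a_i\otimes\rho(m_i)=\sum a_i\otimes1\otimes m_i .
\]
Let $U=\{m\in M:\rho(m)=1\otimes m\}$, a subrepresentation of $M$. As $\sC$ is free over $\Lambda$, the last identity says that $\rho$ takes values in $\sC\otimes U$. So $\rho$ is inverse to the multiplication map $\sC\otimes U\to M$.

We now construct a bimodule which is not of this form. Fix $j\in J$, and put $n=n_j$ and $V=V_{j,\bk}$. The element $\omega=e_1\cdots e_{2n+1}$ of the Clifford algebra is $\SO(V)$-invariant; this is clear over $\bK$, and follows over $\bO$ and $\bk$ from (G1). So $v\mapsto v\omega$ is an equivariant map $V\to\sC_\bk$, and it sends each $e_i$ to a unit. Let
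\[
M=\ker\bigl(\sC_\bk\otimes V\twoheadrightarrow\sC_\bk\bigr),\qquad a\otimes v\mapsto av\omega.
\]
Since $\sC_\bk$ is commutative, $M$ is a $\sC$-bimodule.

Suppose that $M\cong\sC\otimes U$. Then $U$ is a $\bk$-vector space. Comparing characters, we see that its restriction to $\SO(V)$ has dimension $2n$, with weights $\pm\varepsilon_1,\dots,\pm\varepsilon_n$. Apply Theorem~\ref{thm:tann} to the factor $j$ of $G_\ad$ and to a symplectic vertex. It shows that the simple $\SO(V)$-modules correspond to the sheaves $\IC_\lambda$, and so are determined by their highest weights. By Lemma~\ref{lem:clifford}(2), the one with highest weight $\varepsilon_1$ is $V$. Hence $V$ is a composition factor of $U$. This is absurd, since $\dim V=2n+1$.
\end{proof}

\subsection{Coherent sheaves on a double quotient}

Let $\Lambda=\bk$. By Lemma~\ref{lem:clifford}, $\sC$ is the group algebra of the character group of $D$. So $Y=\Spec(\sC)$ is a $D$-torsor with exactly one point. Let $H'\subset H_\bk$ be the scheme-theoretic stabilizer of that point.

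\begin{prop}\label{prop:coh}
There are equivalences
\[
\sP(o,x_J)\cong\Rep(H'),\qquad\Sat_{x_J}(\bk)\cong\mathsf{Coh}(H'\backslash H_\bk/H').
\]
The second one takes $\star^0$ to the (underived) convolution of coherent sheaves. If $G=\PU_{2n+1}$, then $H'\cong\mathrm{Sp}_{2n}$.
\end{prop}

\begin{proof}
Since $D$ acts simply transitively on $Y$, we have $Y=H_\bk/H'$. Equivariant modules and bimodules over $\sC$ are the equivariant coherent sheaves on $Y$ and on $Y\times Y$. So the two equivalences follow from Theorem~\ref{thm:bimod}.

Let $G=\PU_{2n+1}$, so that $H_\bk=\SO(V)$, and put $u=\sum e_i$. The elements $v\omega$ generate $\sC$, and the point of $Y$ sends $v\omega$ to $b(u,v)$. Hence $H'$ is the stabilizer of $u$. We have $b(u,u)=1$ and $b(v,v)=b(u,v)^2$ for all $v$. So $V=\bk u\oplus u^\perp$, the form is symplectic on $u^\perp$, and $H'=\mathrm{Sp}(u^\perp)$.
\end{proof}

\begin{rmk}
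The exceptional categories still have a fiber functor. The $e_S$ are invertible and exhaust the characters of $D$, so $M=M^D\otimes\sC$ for every bimodule $M$. Hence $M\mapsto M^D$ is exact, faithful and monoidal. In particular $\Sat_x(\bk)$ is the category of comodules over a bialgebra. By Theorem~\ref{thm:main}(3), no such bialgebra is commutative.
\end{rmk}

\end{document}
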